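# Quasi-analyticity is the exact threshold for injectivity of the Vlasov–Poisson potential–density map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose two exterior potentials produce the same positive density from the same initial datum. We prove that their forces coincide if their difference lies in a quasi-analytic class in $x$. The datum may be a measure. Conversely, in dimension $d\ge3$ and for every non-quasi-analytic class, we construct a positive Schwartz datum and two distinct smooth forces, with difference in that class, that produce the same density. In particular, the Runge–Gross theorem for Vlasov–Poisson is false for $C^\infty$ potentials.

## 1. Introduction

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with normalized measure. On $[0,T]\times\mathbb T^d\times\mathbb R^d$ consider
$$
\partial_tf+v\cdot\nabla_xf+\nabla_x(V+V^{\rm ext})\cdot\nabla_vf=0,\qquad -\Delta V=\rho-1,\qquad \rho=\int f\,dv,\qquad f|_{t=0}=f^0. \tag{VP}
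$$
Time-dependent density functional theory rests on the claim that $\rho$ and $f^0$ determine $\nabla V^{\rm ext}$. The principle is due to Runge and Gross [RG]. Classical versions were proposed by Chan and Finken [CF] and, for (VP), by Manfredi [M].

### Known results

The best results for (VP) that I know of are those of Le Bouëdec [LB]. He proves injectivity in two cases.

1. Both potentials are analytic in $x$, both solutions are analytic in $(x,v)$ with more than $d/2+2$ velocity weights, and $\rho\ge c>0$.
2. Potentials and solutions are smooth with all velocity moments, $\rho(0,\cdot)>0$ a.e., and the difference of the potentials is analytic in $t$.

He also proves local surjectivity in analytic spaces. Using Han-Kwan and Nguyen [HN], he shows that the inverse map is not Hölder continuous in Sobolev norms. That instability result leaves open whether the map is injective on smooth potentials. For the Schrödinger equation, Lauritsen, Lewin and Oldenburg proved existence and uniqueness of the potential first in analytic spaces [LLO1], and then in Sobolev spaces [LLO2].

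### New results

A *weight* is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$. We write $W\in\mathcal C_\omega$ if
$$
\operatorname*{ess\,sup}_{t\in[0,T]}\ \sum_{\xi\in\mathbb Z^d}|\xi|^2e^{2\omega(|\xi|)}|\hat W(t,\xi)|^2<\infty .
$$
The weight is *quasi-analytic* if it satisfies the Denjoy–Carleman condition $\int_1^\infty\omega(r)r^{-2}dr=\infty$.

Call $(f,V^{\rm ext})$ *admissible* if:

* $\nabla V^{\rm ext}$ is bounded and log-Lipschitz in $x$, uniformly in $t$;
* $f(t)$ is a finite measure, and $\int\langle v\rangle^2|f|\,dv\in L^\infty_{t,x}$;
* $f(t)$ is the image of $f^0$ under the characteristic flow.

The flow is well defined because a bounded density makes $\nabla V$ log-Lipschitz.

**Theorem A.** *Let $d\ge1$ and let $\omega$ be quasi-analytic. Let $(f_j,V_j^{\rm ext})$, $j=1,2$, be admissible solutions of (VP) with the same datum and with $\rho_1=\rho_2\ge c>0$. If $W=V_2^{\rm ext}-V_1^{\rm ext}\in\mathcal C_\omega$, then $\nabla W=0$ and $f_1=f_2$.*

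The case $\omega(r)=\lambda r$ contains result 1 and removes all smoothness assumptions on $f^0$ and $f_j$. The weight $r/\log(e+r)$ allows non-analytic $W$.

**Theorem B.** *Let $d\ge3$, $T>0$, and let $\omega$ be a weight that is not quasi-analytic. There are a Schwartz datum $f^0>0$ of mass one and potentials $V_1^{\rm ext},V_2^{\rm ext}\in C^\infty([0,T]\times\mathbb T^d)$ such that:*

* *(VP) has corresponding solutions $f_1,f_2\in C^\infty([0,T];\mathcal S)$, and $\rho_1=\rho_2>0$ on $[0,T]\times\mathbb T^d$;*
* *$W=V_2^{\rm ext}-V_1^{\rm ext}$ and both total potentials $V+V_j^{\rm ext}$ belong to $\mathcal C_\omega$;*
* *$\nabla W(t,\cdot)\not\equiv0$ for every $t\in(0,T]$.*

Thus, for $d\ge3$, **the conclusion of Theorem A holds if and only if $\omega$ is quasi-analytic**, even if one considers only smooth solutions. With $\omega(r)=r/\log^2(e^2+r)$, the difference $W$ lies in every Gevrey class of order $s>1$ in $x$. Theorem B also shows that time analyticity cannot be dropped from result 2, and that the Sobolev uniqueness theorem of [LLO2] has no unconditional analogue for (VP).

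Sharpness in dimensions $1$ and $2$ is left open, and surjectivity is not considered here.

The proof of Theorem A compares characteristics in $L^2$, as in Loeper [L], and uses maximal functions as in Crippa and De Lellis [CD]. Theorem B borrows from Pliś [P] the idea of gluing exponential solutions attached to multiple complex characteristic roots.

## 2. Proof of Theorem A

We may replace $\omega(r)$ by $\min(\omega(r),r)$. This weight is still quasi-analytic, since $\omega(r_0)\ge r_0$ implies $\int_{r_0}^\infty\min(\omega,r)r^{-2}dr\ge1$.

Let $U_j=V+V_j^{\rm ext}$, so that $U_2-U_1=W$. Let $X_j(t,x,v)\in\mathbb R^d$ solve $\ddot X_j=\nabla U_j(t,X_j)$ with data $(x,v)$, and put $Y=X_2-X_1$. In this section $\|\cdot\|$ is the norm of $L^2(\langle v\rangle^2|f^0|)$. Since $\langle\dot X_j\rangle\asymp\langle v\rangle$, admissibility gives
$$
\|g(X_j(t))\|\le C\|g\|_{L^2(\mathbb T^d)}. \tag{2.1}
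$$

For a trigonometric polynomial $\phi$ we have $\int(\phi(X_2)-\phi(X_1))\,df^0=0$. Differentiating twice gives, for a.e. $t$ and all such $\phi$,
$$
\int\rho\,\nabla\phi\cdot\nabla W\,dx=\int\big[\nabla^2\phi(X_1)(\dot X_1,\dot X_1)-\nabla^2\phi(X_2)(\dot X_2,\dot X_2)\big]\,df^0. \tag{2.2}
$$
Recall that $|g(x)-g(x')|\le C|x-x'|\,(M|\nabla g|(x)+M|\nabla g|(x'))$, where the maximal operator $M$ is bounded on $L^2(\mathbb T^d)$. By this inequality and (2.1), the right side of (2.2) is at most
$$
C\big(\|\nabla^3\phi\|_{L^2}\|Y\|+\|\nabla^2\phi\|_{L^2}\|\dot Y\|\big).
$$
Take for $\phi$ the projection of $W(t)$ on the frequencies $|\xi|\le R$, where $R\ge1$. Then $\|\nabla(W-\phi)\|_{L^2}\le Ce^{-\omega(R)}$. Since $c\le\rho\le C$, we get
$$
\|\nabla W(t)\|_{L^2}\le C\big(RE_R(t)+e^{-\omega(R)}\big),\qquad E_R:=R\|Y\|+\|\dot Y\|. \tag{2.3}
$$

The log-Lipschitz bound gives, for every $L\ge1$,
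$$
|\ddot Y|\le|\nabla W(t,X_2)|+C(L|Y|+e^{-L}). \tag{2.4}
$$
With $L=R^2$ we obtain $\|\ddot Y\|\le C(RE_R+e^{-\omega(R)})$. By Grönwall's lemma, with $C_1$ independent of $R$,
$$
E_R(t)\le e^{C_1R(t-s)}\big(E_R(s)+e^{-\omega(R)}\big),\qquad s\le t. \tag{2.5}
$$

Put $\omega_j=\omega(2^j)$ and $s_j=(\omega_j-\omega_{j-1}-1)_+/(C_12^j)$. Quasi-analyticity means $\sum\omega_j2^{-j}=\infty$, so summation by parts gives $\sum s_j=\infty$. If $E_{2^j}\le e^{-\omega_j}$ on $[0,s]$, then (2.5) gives
$$
E_{2^{j-1}}\le E_{2^j}\le e^{-\omega_{j-1}}\quad\text{on }[0,s+s_j]\cap[0,T].
$$
Fix $i$ and choose $J$ with $\sum_{i<j\le J}s_j\ge T$. Starting from $E_{2^J}(0)=0$ and descending, we get $E_1\le E_{2^i}\le e^{-\omega_i}$ on $[0,T]$. Since $\omega_i\to\infty$, we have $Y=0$ almost everywhere for $|f^0|$. Letting $R\to\infty$ in (2.3) gives $\nabla W=0$. ∎

**Remark.** Result 2 also extends to admissible solutions. Suppose $\rho_1=\rho_2$, $\rho(0,\cdot)>0$ a.e., and $\nabla W=t^k\nabla w+o(t^k)$ uniformly, with $w\in C^1$. Using (2.4) on $[0,t]$ with $L=1/t$ gives $|Y|+|\dot Y|=O(t^{k+1})$. Divide (2.2) by $t^k$ and let $t\to0$. Then $\int\rho(0)\nabla\phi\cdot\nabla w=0$ for all $\phi$, so $\nabla w=0$.

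## 3. Theorem B: an approximate solution

For a smooth potential $U$, put $\mathcal X_U=\partial_t+v\cdot\nabla_x+\nabla U\cdot\nabla_v$. Let $\rho[U,h]$ be the density of the solution of the *linear* problem $\mathcal X_Uf=0$, $f(0)=h$. We shall write down $U_1,U_2\in\mathcal C_\omega$ and find a positive $f^0$ in the kernel of
$$
\mathcal Th:=\rho[U_2,h]-\rho[U_1,h].
$$
Then $V_j^{\rm ext}=U_j-V$ proves the theorem, where $V$ is the Coulomb potential of the common density.

It suffices to treat $d=3$, since $f^0$ can be multiplied by a Gaussian in the remaining velocities. It also suffices to treat one $T>0$, by the scaling $U\mapsto c^2U(ct,x)$, $f^0\mapsto c^{-d}f^0(x,v/c)$.

In this section we find an equilibrium $\bar f(v)$ for which $\mathcal T\bar f$ is much smaller than the potentials. Sections 4 and 5 build data that cancel one Fourier mode of the error at a time, and Section 6 sums them.

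We use $\hat h(\ell,\eta)=\iint e^{-i\ell\cdot x-i\eta\cdot v}h\,dx\,dv$. Constants may depend on $\omega$, on fixed choices and on the number of derivatives. They never depend on $t$, or on the parameters $n,n_0,\lambda,\Psi$ introduced below.

### 3.1 Directions

Choose $e_0,\dots,e_{14}\in\mathbb Z^3$ such that:

1. any three are linearly independent;
2. no two are orthogonal;
3. the planes spanned by any three disjoint pairs meet only at $0$.

These conditions say that finitely many nonzero polynomials do not vanish, so they can be met by integer vectors.

Call $\xi\in\mathbb Z^3\setminus\{0\}$ *exceptional* if it is parallel to one of $e_1,\dots,e_{14}$, and *ordinary* otherwise.

**Lemma 1.** *If $\xi$ is ordinary, there is $i\in\{1,\dots,14\}$ of either prescribed parity such that $\xi\cdot e_i\ne0$ and $\operatorname{span}(\xi,e_i)$ contains no other vector among $e_1,\dots,e_{14}$.*

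*Proof.* The pairs of these vectors whose span contains $\xi$ are disjoint, because $\xi$ is ordinary. So there are at most two such pairs. At most two of the $e_i$ are orthogonal to $\xi$. This excludes at most six indices, and each parity has seven. ∎

### 3.2 Equilibria with roots of unbounded multiplicity

Fix a smooth probability density $\varphi_0$ supported in the unit ball of $\mathbb R^3$. Fix $\varepsilon>0$ with
$$
2\varepsilon\int\sup_{|v'-v|\le1}\langle v'\rangle^{-4}dv<1.
$$
Let $\mathcal P$ be the set of bounded, rapidly decreasing probability densities on $\mathbb R^3$. An element $\Psi\in\mathcal P$ will be chosen at the very end, to ensure positivity.

**Lemma 2.** *There are positive integers $M_1<M_2<\cdots$, and for each $\Psi\in\mathcal P$ a real function $\bar f=\varphi_0*\Psi+g_\Psi$, with these properties. The $g_\Psi$ form a bounded subset of $\mathcal S(\mathbb R^3)$, have integral zero, and satisfy $|g_\Psi|\le\varepsilon\langle v\rangle^{-4}$. For $1\le i\le14$, the function $K_i(\sigma)=\sigma\hat{\bar f}(\sigma e_i)$ satisfies*
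$$
\int_0^\infty\sigma^pK_i(\sigma)e^{-\sigma/M_j}\,d\sigma=0\qquad(0\le p<j). \tag{3.1}
$$

*Proof.* Write $\phi_N=N^{-1}\phi(\cdot/N)$. Take a real $\varphi\in C_c^\infty((1,2))$ with $\int\varphi=\int\varphi\, e^{-\sigma}=1$. The Laplace transform of $\delta-\varphi_N$ vanishes at $0$ and at $1/N$. Define $\mu^0=0$ and
$$
\delta-\mu^j=(\delta-\mu^{j-1})*(\delta-\varphi_{N_j})^{*j}.
$$
Then $\mu^j-\mu^{j-1}=(\delta-\mu^{j-1})*\phi_{N_j}$, where $\phi=\delta-(\delta-\varphi)^{*j}\in C_c^\infty((1,\infty))$.

The compactly supported measure $\delta-\mu^{j-1}$ annihilates polynomials of degree less than $j-1$. By Taylor's formula, $\mu^j-\mu^{j-1}$ and its derivatives are $O(N_j^{-j})$, with support in $[N_j,C_jN_j]$. If the integers $N_j$ grow fast enough, $\mu^j$ therefore converges in $\mathcal S$ to a function $\mu$ supported in $[1,\infty)$. The Laplace transform of $\delta-\mu$ vanishes to order at least $j$ at $1/N_j$.

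Let $K_i^0(\sigma)=\sigma_+\widehat{\varphi_0*\Psi}(\sigma e_i)$. It decays rapidly, uniformly in $\Psi$. Fix $\vartheta\in C_c^\infty(\mathbb R^3)$ with $\vartheta(0)=1$. For a large integer $R$, set
$$
G_i(\sigma e_i+\eta')=\sigma^{-1}(K_i^0*\mu_R)(\sigma)\,\vartheta(\eta')\quad(\eta'\perp e_i),\qquad
\hat g_\Psi(\eta)=-\sum_{i=1}^{14}\big(G_i(\eta)+\overline{G_i(-\eta)}\big).
$$
Each $G_i$ is supported in $\sigma\ge R$ and satisfies $\|G_i\|_{W^{4,1}}\le C/R$. For fixed $R$ it is bounded in $\mathcal S$ uniformly in $\Psi$. Take $R$ so large that $|g_\Psi|\le\varepsilon\langle v\rangle^{-4}$ and $\operatorname{supp}G_i$ misses the lines $\mathbb Re_{i'}$, $i'\ne i$. Then $K_i=K_i^0*(\delta-\mu_R)$ on $(0,\infty)$, and (3.1) holds with $M_j=RN_j$. ∎

### 3.3 The potentials

Let $E=\max|e_i|$. Since $\omega$ is not quasi-analytic, $\sum_n\omega(EMn^3)n^{-4}<\infty$ for each fixed $M$. Choose $j(n)\uparrow\infty$ so slowly that $k_n:=M_{j(n)}n^3$ satisfies
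$$
\sum_n\omega(Ek_n)n^{-4}<\infty,\qquad k_n\le n^4\ \text{ for large }n.
$$
The sequence
$$
\tau_n=10n^{-2}+100\sum_{j\ge n}\omega(Ek_j)j^{-5}
$$
is decreasing and summable. Put
$$
t_n=\sum_{j\ge n}\tau_j,\qquad I_n=[t_{n+1},t_n],\qquad J_n=I_n+[-n^{-2},n^{-2}].
$$
Define a continuous increasing amplitude $A$ by $A(t_1)=1$ and $(\log A)'=n^3$ on $I_n$. Thus $-\log A(t_n)=\sum_{j<n}j^3\tau_j$. For large $n$,
$$
A(t_{n-1})\le e^{-n^2-\omega(Ek_n)},\qquad A(t_{n+2})\ge A(t_{n-1})^2,\qquad A(t_{n+1})\le e^{-10n}A(t_n). \tag{3.2}
$$
The first bound follows from $\tau_j\ge10j^{-2}+25\,\omega(Ek_n)n^{-4}$ for $j\le n$. The second follows from the monotonicity of $\tau_j$.

Let $A_n(t)=A(t_n)e^{n^3(t-t_n)}$. Within distance $4n^{-2}$ of $I_n$ we have $A_n\asymp A$, because adjacent growth rates differ by $O(n^2)$. Take cutoffs $\chi_n$ equal to $1$ within distance $2n^{-2}$ of $I_n$, supported within distance $3n^{-2}$, and with $|\chi_n^{(r)}|\le C_rn^{2r}$. Put $b_n=A_n\chi_n$.

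Fix a large $n_1$ with $t_{n_1}<1$, and work on $[0,t_{n_1}]$. Set $w_0=0$ and, for $1\le i\le14$,
$$
w_i(t,y)=\sum_{n\ge n_1,\ n\equiv i\ (2)}b_n(t)\cos(k_ny).
$$
With $P_i(t,x)=w_i(t,e_i\cdot x)$, define
$$
U_1=P_1+P_2,\qquad U_2=P_3+\dots+P_{14}.
$$
By (3.2) these potentials are smooth, vanish to infinite order at $t=0$, and belong to $\mathcal C_\omega$. Their frequencies are distinct, so $\nabla(U_2-U_1)(t,\cdot)\not\equiv0$ for $t>0$.

Put $\kappa(t)=n^{60}$ on $(t_{n+1},t_n]$. By (3.2), for every $p$ the function $A\kappa^p$ is bounded, and $A(s)\kappa(s)^p\le C_pA(t)\kappa(t)^p$ for $s\le t$. Likewise,
$$
|\partial^\alpha w_i(s,y)|\le C_\alpha A(t)\,n^{4|\alpha|}\qquad(t\in J_n,\ s\le t). \tag{3.3}
$$
Pulses of the same parity are separated in time. If $t\in J_n$, $j\equiv n\ (2)$ and $0\le\sigma\le2/k_j$, then
$$
b_j(t-\sigma)=\begin{cases}A_n(t)e^{-n^3\sigma},&j=n,\\0,&j\ne n.\end{cases} \tag{3.4}
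$$

### 3.4 Transport estimates

Let $|f(t)|_p$ be the sum of the $L^1_{x,v}$ norms of the derivatives of $f$ in $(t,x,v)$ of order at most $p$. We use the same notation for functions $r(t,x)$, and measure errors by
$$
\|r\|_p=\sup_{0<t\le t_{n_1}}A(t)^{-1}\sum_{j\le p}\kappa(t)^{p-j}|r(t)|_j .
$$

Let $U$ be a sum of some of the $P_i$. The commutator $[\partial^\alpha_{t,x,v},\mathcal X_U]$ has order at most $|\alpha|$ and bounded coefficients. Hence
$$
|f(t)|_p\le C_p\Big(|f(0)|_p+\int_0^t|\mathcal X_Uf(s)|_p\,ds\Big). \tag{3.5}
$$
The same holds with a weight $\langle v\rangle$. Since $U$ is flat at $t=0$, a solution of $\mathcal X_Uf=0$ has $\partial_t^jf(0)=(-v\cdot\nabla_x)^jf(0)$.

Decompose the solution with datum $h$ as $f^{(0)}+f^{(1)}+f^{(2)}$. Here $f^{(0)}$ is the free solution, and the other two terms have zero data and solve
$$
\mathcal X_0f^{(1)}=-\nabla U\cdot\nabla_vf^{(0)},\qquad \mathcal X_Uf^{(2)}=-\nabla U\cdot\nabla_vf^{(1)}.
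$$
Correspondingly $\rho[U,h]=\rho[0,h]+L[U,h]+Q[U,h]$, and Duhamel's formula gives
$$
L[U,h]=\sum_{\ell,k\in\mathbb Z^3}e^{i(\ell+k)\cdot x}\;k\cdot(\ell+k)\int_0^t\sigma\,\hat U(t-\sigma,k)\,\hat h(\ell,t\ell+\sigma k)\,d\sigma. \tag{3.6}
$$
Suppose $|f^{(0)}(0)|_p\le C_p\mathcal N\Lambda^p$ for all $p$, with $\Lambda\ge1$. Then (3.3) and (3.5) give
$$
|L(t)|_p\le C_p\mathcal NA(\Lambda+\kappa)^{p+2},\qquad |Q(t)|_p\le C_p\mathcal NA^2(\Lambda+\kappa)^{p+4}. \tag{3.7}
$$

**Lemma 3.** *$\|\mathcal T\bar f\|_p\le C_p$ for all $p$, uniformly in $\Psi$.*

*Proof.* All $W^{p,1}$ norms of $\bar f$ are bounded uniformly in $\Psi$. So (3.7) handles the terms $Q$, and the $K_i$ decay rapidly, uniformly in $\Psi$. By (3.6), the $n$-th pulse of $P_i$ contributes $|e_i|^2\operatorname{Re}(B_n(t)e^{ik_ne_i\cdot x})$ to $L$, where
$$
B_n^{(r)}(t)=\int_0^\infty K_i(\sigma)\,b_n^{(r)}(t-\sigma/k_n)\,d\sigma
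=A_n(t)\int_0^\infty K_i(\sigma)e^{-\sigma/M_{j(n)}}\big[(\partial_t+n^3)^r\chi_n\big](t-\sigma/k_n)\,d\sigma .
$$
This vanishes for $t\le t_{n+1}-3n^{-2}$. We claim that $|B_n^{(r)}(t)|\le C_{r,N}A(t)n^{3r-N}$ for every $N$.

Within distance $4n^{-2}$ of $I_n$, expand the bracket by Taylor's formula. For $N\le j(n)$, (3.1) removes the terms of degree less than $N$, and the remainder is $O(n^{3r}(\sigma/n)^N)$. The finitely many $n$ with $j(n)<N$ only affect the constant.

For $t\ge t_n+4n^{-2}$, use the first integral. Only $\sigma\ge n$ contributes, and $|b_n^{(r)}|\le C_rn^{3r}A(t)$.

This proves the claim. Since $\kappa\le(n+1)^{60}$ on the support of $B_n$, we can sum over $n$. ∎

## 4. Fast beams

Choose real $\theta_n\in C_c^\infty(J_n)$ with $|\theta_n^{(r)}|\le C_rn^{2r}$ and $\sum_{n\ge n_0}\theta_n^2=1$ on $(0,t_{n_0+1}]$, for every $n_0>n_1$. From now on $n_0$ is large. For
$$
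\lambda=(n,a,\xi),\qquad n\ge n_0,\quad a\in\mathbb Z,\quad\xi\in\mathbb Z^3\setminus\{0\},
$$
put $|\lambda|=n^{60}+|a|+|\xi|$ and
$$
\Phi_\lambda=\theta_nA_ne^{i(at+\xi\cdot x)},\qquad c_\lambda(r)=\frac1{2\pi}\iint\frac{\theta_n}{A_n}\,r\,e^{-i(at+\xi\cdot x)}\,dx\,dt .
$$
Let $r$ be smooth with zero mean in $x$. Integration by parts and Fourier inversion give
$$
|c_\lambda(r)|\le C_p|\lambda|^{-p}\|r\|_p,\qquad r=\sum_\lambda c_\lambda(r)\Phi_\lambda\quad\text{on }(0,t_{n_0+1}]. \tag{4.1}
$$

We want data $h$ with $\mathcal Th\approx\Phi_\lambda$. We use particles moving very fast in a direction $\nu\perp\xi$. To leading order, they feel only those $P_i$ with $e_i\perp\nu$.

Fix $\lambda$ and write $\Lambda=|\lambda|$. Let $e=e_i$, $0\le i\le14$, be not parallel to $\xi$. Put
$$
\Pi=\operatorname{span}(\xi,e),\qquad\nu=\frac{\xi\times e}{|\xi\times e|},\qquad\xi=me+\xi',\quad\xi'\perp e.
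$$
By integrality, $c\le|\xi'|\le\Lambda$, and $|m|\ge c$ unless $m=0$. Also $|e_j\cdot\nu|\ge c/\Lambda$ whenever $e_j\notin\Pi$.

Let $U^\Pi$ denote $U$ with the terms $P_j$, $e_j\notin\Pi$, removed. Put $\mathcal T^\Pi h=\rho[U_2^\Pi,h]-\rho[U_1^\Pi,h]$.

A *profile of order $B$* is a smooth function $\psi(t,y,u)$, supported in $t\in J_n$, such that $e^{-imy}\psi$ is $2\pi$-periodic in $y$ and
$$
|\partial^\alpha\psi|\le C_{\alpha,N}\Lambda^{B+|\alpha|}\langle u\rangle^{-N}\qquad\text{for all }\alpha,N.
$$
Fix $\chi\in\mathcal S(\mathbb R)$ with $\int\chi=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. With $\Gamma=\Lambda^{2(B+106)}$, the *beam* of $\psi$ is
$$
h=\frac1\Gamma\chi\Big(\frac{\nu\cdot v}\Gamma\Big)\,g^0,\qquad g^0(x,v)=\frac{|e||\xi'|}{2\pi}\int e^{i\xi'\cdot(x+sv)}\,\psi\big(s,e\cdot(x+sv),e\cdot v\big)\,ds .
$$
It is periodic in $x$, and $\hat h(\ell,\eta)$ vanishes unless
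$$
\ell\in\xi+\mathbb Ze,\qquad|\nu\cdot\eta|\le1/\Gamma,\qquad\xi'\cdot\eta\in|\xi'|^2J_n. \tag{4.2}
$$
In particular $h$ has zero mass.

**Lemma 4.** *Each Schwartz seminorm of $h$ is bounded by a constant times a power of $\Lambda$. Solutions with datum $h$ satisfy $|f(t)|_p\le C_p\Lambda^{B+3+p}$. Moreover,*
$$
\|\mathcal Th-\mathcal T^\Pi h\|_p\le C_p\Lambda^{p-100}\qquad\text{for all }p\ge0 .
$$

*Proof.* **Size.** The function $g^0$ depends on $v$ only through its projection $v_\Pi$. Put $u=e\cdot v$ and $\zeta=\xi'\cdot v$, so that $|e||\xi'|\,dv_\Pi=du\,d\zeta$. Applying $\nabla_x$, $\nabla_v$, $v\cdot\nabla_x$, or multiplication by $\zeta$, to $g^0$ replaces $\psi$ respectively by
$$
(i\xi'+e\partial_y)\psi,\qquad(is\xi'+se\partial_y+e\partial_u)\psi,\qquad-\partial_s\psi,\qquad i(\partial_s+u\partial_y)\psi .
$$
Each operation raises the order by one. This gives the Schwartz bounds. Gaining a factor $\langle\zeta\rangle^{-3}$ costs $\Lambda^3$, so (3.5) gives the bound on $|f(t)|_p$.

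Let $U\in\{U_1,U_2\}$ and $q=\nu\cdot v$. The solution for $U^\Pi$ is $f^\Pi=\Gamma^{-1}\chi(q/\Gamma)\,g(t,x,v_\Pi)$, with $\nu\cdot\nabla_xg=0$. By the same computation and the weighted form of (3.5),
$$
\|\langle v_\Pi\rangle\partial^\alpha_{t,x,v}g(t)\|_{L^1(\mathbb T^3\times\Pi)}\le C_\alpha\Lambda^{B+3+|\alpha|}. \tag{4.3}
$$

**Averaging.** Let $f$ be the solution for $U$, and put $U'=U-U^\Pi$ and $r=\rho[U,h]-\rho[U^\Pi,h]$. Summing over the terms $P_j$ of $U'$, define
$$
G=\sum_j\frac{e_j}{e_j\cdot\nu}P_j,\qquad\tilde f=\frac q{1+q^2}\,G\cdot\nabla_vf^\Pi .
$$
Then $(\nu\cdot\nabla_x)G=\nabla U'$ and $|\partial^\alpha G|\le C_\alpha\Lambda A\kappa^{|\alpha|}$. Therefore
$$
\mathcal X_U(f-f^\Pi+\tilde f)=-\frac{\nabla U'\cdot\nabla_vf^\Pi}{1+q^2}+(\partial_t+v_\Pi\cdot\nabla_x+\nabla U\cdot\nabla_v)\tilde f .
$$
Every derivative of $\tilde f$, and of the right side, carries a factor $O(\langle q\rangle^{-1})$. By Cauchy–Schwarz,
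$$
\int\langle q\rangle^{-1}\Gamma^{-1}|\chi^{(j)}(q/\Gamma)|\,dq\le C_j\Gamma^{-1/2}.
$$
The function $f-f^\Pi+\tilde f$ is flat at $t=0$. So (4.3) and (3.5) give
$$
|r(t)|_j\le C_j\Gamma^{-1/2}A(t)(\Lambda+\kappa(t))^{j+B+6}.
$$
This is the required bound at the times when $\kappa(t)\le2^{60}\Lambda$.

**Early times.** If $\kappa(t)>2^{60}\Lambda$, then $\operatorname{dist}(t,J_n)\ge n^{-2}$. We claim that $L[U',h](t)=0$. For a nonzero term in (3.6), condition (4.2) forces $|\sigma k\cdot\nu|\le1/\Gamma$, hence $|\sigma k|\le C\Lambda/\Gamma$. Since $\xi'\cdot\ell=|\xi'|^2$, it then forces $\operatorname{dist}(t,J_n)\le C\Lambda/\Gamma<n^{-2}$, a contradiction.

At these times, therefore, $r=Q[U,h]-Q[U^\Pi,h]$. By (3.7),
$$
A^{-1}\kappa^{p-j}|r|_j\le C_pA\kappa^{p+B+7}\le C_p\kappa^{-100}\le C_p\Lambda^{-100}.\qquad∎
$$

### The density of a beam in the potential $P_i$

Let $F=|e|^2\partial_yw_i$. Let $Y(s)$ solve $\ddot Y=F(s,Y)$ with $Y(0)=y-tu$ and $\dot Y(0)=u$. The deviation from free motion and its first approximation are
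$$
\Delta(t,y,u)=Y(t)-y=\int_0^t(t-s)F(s,Y(s))\,ds,\qquad\Delta^1(t,y,u)=\int_0^t\sigma F(t-\sigma,y-\sigma u)\,d\sigma .
$$
The force $F$ is fixed and smooth. Hence the derivatives of its flow are $O(\langle u\rangle^{\alpha_t})$, where $\alpha_t$ is the number of time derivatives. The chain rule, the mean value formula and (3.3) give, for $t\in J_n$,
$$
|\partial^\alpha\Delta|\le C_\alpha A\,n^{4+4|\alpha|}\langle u\rangle^{\alpha_t},\qquad|\partial^\alpha(\Delta-\Delta^1)|\le C_\alpha A^2n^{12+4|\alpha|}\langle u\rangle^{\alpha_t}. \tag{4.4}
$$

In the potential $P_i$, motion orthogonal to $e$ is free. At time $t$ the phase in the beam becomes $e^{i\xi'\cdot x+i(s-t)\zeta}$, and integration in $\zeta$ sets $s=t$. The flow in $(y,u)$ preserves area. We thus have the exact formula
$$
\rho[P_i,h]=e^{i\xi'\cdot x}\varrho(t,e\cdot x),\qquad\int\phi(y)\varrho(t,y)\,dy=\iint\phi(y+\Delta)\,\psi(t,y,u)\,dy\,du \tag{4.5}
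$$
for all $\phi\in C_c^\infty(\mathbb R)$. The same formula with $\Delta=0$ gives $\rho[0,h]$. Both densities vanish for $t\notin J_n$.

## 5. Producing one mode

**Proposition 5.** *For each $\lambda$ there is $h_\lambda\in\mathcal S$ of zero mass, each of whose Schwartz seminorms is polynomially bounded in $\Lambda=|\lambda|$, such that $r_\lambda:=\mathcal Th_\lambda-\Phi_\lambda$ satisfies the following for all $p\ge0$.*

* *If $\xi$ is ordinary, then $\|r_\lambda\|_p\le C_p\Lambda^{p-100}$.*
* *If $\xi$ is exceptional, then $r_\lambda=r'+r''$, where $r'$ contains only ordinary frequencies, $\|r'\|_p\le C_p\Lambda^{p+68}$, and $\|r''\|_p\le C_p\Lambda^{p-8}$.*

*Proof.* By Lemma 4 we may replace $\mathcal T$ by $\mathcal T^\Pi$ on each beam. Overall signs are absorbed in $h_\lambda$. Fix $\beta\in\mathcal S(\mathbb R)$ with $\hat\beta\ge0$ nonzero and supported in $(1,2)$.

**Case 1: $\xi$ is ordinary.** Take $e=e_i$ from Lemma 1, with $i\equiv n\ (2)$. Then $m\ne0$ and $\mathcal T^\Pi h=\pm(\rho[P_i,h]-\rho[0,h])$.

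For $t\in J_n$, the map $y\mapsto y+\Delta(t,y,u)$ is a diffeomorphism by (4.4). Let $\mathcal Y(t,\cdot,u)$ be its inverse, and put
$$
D(t,y)=\int(\partial_u\Delta)(t,\mathcal Y(t,y,u),u)\,\beta(u)\,du .
$$
By (3.4) and the support of $\hat\beta$,
$$
\int\partial_u\Delta^1\,\beta\,du=d_nA_n(t)e^{ik_ny},\qquad d_n=\frac{|e|^2k_n^2}2\int\sigma^2e^{-n^3\sigma}\hat\beta(k_n\sigma)\,d\sigma\asymp k_n^{-1}.
$$
By (4.4), $D$ differs from this by a function whose derivatives are $O(A^2n^{C_\alpha})$. Hence $D=d_nA_ne^{ik_ny}(1+\epsilon)$, where $\epsilon$ and each of its derivatives are $O(A^{1/2})$. Define
$$
H(t,y)=\frac{\theta_nA_ne^{i(at+my)}}{im\,D(t,y)},\qquad\psi=\partial_u\big[H(t,y+\Delta)\,(1+\partial_y\Delta)\,\beta(u)\big].
$$
Then $\psi$ is a profile of order $2$. Since $\int\psi\,du=0$, we have $\rho[0,h]=0$. In (4.5), integrate by parts in $u$ and change variables from $y$ to $y+\Delta$. This gives
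$$
\int\phi\varrho\,dy=-\int\phi'HD\,dy .
$$
So $\varrho=\partial_y(HD)=\theta_nA_ne^{i(at+my)}$. That is, $\mathcal T^\Pi h=\pm\Phi_\lambda$ exactly.

**Setting for exceptional $\xi$.** Let $\xi\parallel e_{i'}$. Choose $i\equiv n\ (2)$ such that $P_i$ and $P_{i'}$ occur in different potentials $U_1,U_2$, and take $e=e_i$. Then $m\neq0$ and
$$
\mathcal T^\Pi h=\pm(\rho[P_i,h]-\rho[P_{i'},h]).
$$
Every frequency in $\Pi$ that is parallel to neither $e$ nor $\xi$ is ordinary.

**Case 2: $\xi$ is exceptional and $A(t_{n-1})\le\Lambda^{-16}$.** Take $\psi=\gamma\,\theta_n(t)e^{iat}e^{i(m-k_n)y}\beta(u)$, with $\gamma$ a constant. The beam has the single spatial frequency $\ell=\xi-k_ne$, and
$$
\hat h(\ell,s\ell+\varsigma e)=\gamma\,\theta_n(s)e^{ias}\hat\beta(\varsigma)\qquad(s,\varsigma\in\mathbb R). \tag{5.1}
$$
Thus $\rho[0,h]=0$. By (3.6) and (3.4),
$$
L[P_i,h]=\Phi_\lambda\cdot\frac{\gamma k_n(\xi\cdot e)}2\int\sigma e^{-n^3\sigma}\hat\beta(k_n\sigma)\,d\sigma .
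$$
Choose $\gamma=O(k_n)$ so that this equals $\Phi_\lambda$. Then $\psi$ has order $1$.

A nonzero term of $L[P_{i'},h]$ requires $t\ell+\sigma k=s\ell+\varsigma e$, with $k\parallel\xi$, $s\in J_n$ and $\varsigma\in(1,2)$. Comparing components along $e$ and $\xi$ gives
$$
s-t=\varsigma/k_n,\qquad\sigma k=(s-t)\xi .
$$
So $t\in[t_{n+2},t_{n-1}]$, and $k$ is a positive multiple of $\xi$. The resulting frequency $\xi+k-k_ne$ is ordinary. By (3.7), $\|L[P_{i'},h]\|_p\le C_p\Lambda^{p+6}$. Up to sign, this term is $r'$.

The terms $Q$ also vanish outside $[t_{n+2},t_{n-1}]$. For $P_i$ this follows from (4.5). For $P_{i'}$, motion orthogonal to $\xi$ is free, so $\rho[P_{i'},h](t)$ involves only the values $\hat h(\ell,\eta)$ with $\eta-t\ell\in\mathbb R\xi$. By (5.1) this again forces $t=s-\varsigma/k_n$.

On that interval $A\le\Lambda^{-16}$. So (3.7) bounds both terms by $\|Q\|_p\le C_p\Lambda^{-16}\Lambda^{p+8}=C_p\Lambda^{p-8}$.

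**Case 3: $\xi$ is exceptional and $A(t_{n-1})>\Lambda^{-16}$.** By (3.2), $A\ge\Lambda^{-32}$ on $J_n$. We can therefore afford to use an effect of second order in $A$. Fix a smooth probability density $\beta_0$ supported in $[-1,1]$. For $t\in J_n$, put
$$
Z(t)=\int_{\mathbb R}\int_{\mathbb T}\big(1-e^{-im\Delta(t,y,u)}\big)\beta_0(u)\,dy\,du,\qquad z=\min(1,|m|A(t)).
$$
We claim that
$$
|Z|\ge c\,n^{-36}z^2,\qquad|Z^{(j)}|\le C_j\Lambda^j|Z|. \tag{5.2}
$$

*Lower bound.* Fix $|u|\le1$. The $k_n$-th Fourier coefficient of $\partial_y\Delta^1$ is
$$
-\tfrac12|e|^2k_n^2A_n(t)\int_0^\infty\sigma\chi_n(t-\sigma)e^{-(n^3+ik_nu)\sigma}d\sigma
=-\tfrac12|e|^2k_n^2A_n(t)\big[(n^3+ik_nu)^{-2}+O(e^{-n})\big].
$$
Its modulus is at least $cA$. By (4.4), $S:=\sup_y|\partial_y\Delta|\ge cA$ and $|\partial_y^2\Delta|\le CAn^{12}$. So $S/2\le|\partial_y\Delta|\le S$ on an interval of length $cn^{-12}$.

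For every interval $I$ we have $\int_I(1-\cos s)\,ds\ge c|I|\min(1,|I|^2)$. Changing variables to $s=m\Delta$ gives
$$
\int_{\mathbb T}(1-\cos m\Delta)\,dy\ge cn^{-12}\min\big(1,(|m|An^{-12})^2\big)\ge cn^{-36}z^2 .
$$
Integrating against $\beta_0$ bounds $\operatorname{Re}Z$ from below.

*Derivatives.* Suppose $|m|A\le1$. Write $1-e^{-is}=is+s^2R(s)$, where $R$ and all its derivatives are bounded. Since $\Delta^1$ has zero mean in $y$, (4.4) gives $|Z^{(j)}|\le C_jz^2n^{12+8j}$. If $|m|A\ge1$, (4.4) gives directly $|Z^{(j)}|\le C_j(|m|An^8)^j$. In both cases, for $j\ge1$,
$$
|Z^{(j)}/Z|\le C_j\big(n^{56}(1+|m|A)\big)^j\le C_j\Lambda^j .
$$
This proves (5.2).

Put $\gamma(t)=\theta_nA_ne^{iat}/Z$. Since $z\ge cA$, (5.2) shows that $\psi=\gamma(t)e^{imy}\beta_0(u)$ is a profile of order $33$. Let $h$ be its beam. Let $h_0$ be the beam built from the same $\gamma$ and $\beta_0$, but with $e_0$ in place of $e$ and with the corresponding value of $m$. Its plane is $\Pi_0=\operatorname{span}(\xi,e_0)$.

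Both beams have the form $e^{i\xi\cdot x}g(v)$, and $\hat h(\xi,s\xi)=\hat h_0(\xi,s\xi)=\gamma(s)$ for all real $s$. So they have the same marginal in $(e_{i'}\cdot x,\,e_{i'}\cdot v)$. In the potential $P_{i'}$ this marginal solves a closed one-dimensional equation. Hence $\rho[P_{i'},h]=\rho[P_{i'},h_0]$. Since $P_0=0$, we obtain
$$
\mathcal T^{\Pi_0}h_0-\mathcal T^\Pi h=\pm\big(\rho[0,h_0]-\rho[P_i,h]\big).
$$
By (4.5), the function in parentheses is supported in $J_n$, and its component at frequency $\xi$ is $\gamma Ze^{i\xi\cdot x}=\Phi_\lambda$. The remainder $r'$ has frequencies $\xi+je$ with $j\ne0$, which are ordinary. Lemma 4 gives $|r'|_j\le C_j\Lambda^{36+j}$. Dividing by $A\ge\Lambda^{-32}$ gives $\|r'\|_p\le C_p\Lambda^{p+68}$. Take $h_\lambda=\pm(h_0-h)$. ∎

## 6. End of the proof of Theorem B

**Exact cancellation.** For sequences $c=(c_\lambda)$ define
$$
\|c\|_{(p)}=\sup_{\xi\text{ ordinary}}|\lambda|^p|c_\lambda|+\sup_{\xi\text{ exceptional}}|\lambda|^{p+80}|c_\lambda|,\qquad(\mathcal Ec)_{\lambda'}=\sum_\lambda c_\lambda\,c_{\lambda'}(r_\lambda).
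$$
We estimate $\|\mathcal Ec\|_{(p+1)}$ by (4.1) and Proposition 5. The contribution of one index $\lambda$ is at most $C_p\|c\|_{(p)}$ times the factor below.

| Term | Norm used in (4.1) | Factor |
|---|---|---|
| $r_\lambda$, for ordinary $\xi$ | $p+81$ | $\lvert\lambda\rvert^{-19}$ |
| $r''$, for exceptional $\xi$ | $p+81$ | $\lvert\lambda\rvert^{-7}$ |
| $r'$, for exceptional $\xi$ | $p+1$ | $\lvert\lambda\rvert^{-11}$ |

In the last line the norm of index $p+1$ suffices because $r'$ contains only ordinary frequencies. Thus
$$
\|\mathcal Ec\|_{(p+1)}\le C_p\,\delta(n_0)\,\|c\|_{(p)},\qquad\delta(n_0)=\sum_\lambda|\lambda|^{-7}\to0\quad(n_0\to\infty). \tag{6.1}
$$
For large $n_0$, the equation
$$
c+\mathcal Ec=\big(c_\lambda(\mathcal T\bar f)\big)_\lambda
$$
is solved by a Neumann series in $\|\cdot\|_{(0)}$. Lemma 3, (6.1) and induction on $p$ give $\|c\|_{(p)}\le C_p$ for every $p$, uniformly in $\Psi$ and $n_0$.

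Hence $h=\sum c_\lambda h_\lambda$ converges in $\mathcal S$ and stays in a bounded subset of $\mathcal S$ as $\Psi$ varies. Since $|\lambda|\ge n_0^{60}$, we can fix $n_0$ so large that $|h|\le\varepsilon\langle v\rangle^{-4}$ for all $\Psi$.

Let $r=\mathcal T\bar f-\sum c_\lambda r_\lambda$. It is smooth, and it has zero mean by conservation of mass. The equation for $c$ says that $c_\lambda=c_\lambda(r)$. By (4.1),
$$
\mathcal T(\bar f-h)=r-\sum_\lambda c_\lambda(r)\Phi_\lambda=0\qquad\text{on }[0,t_{n_0+1}].
$$
The operator $\mathcal T$ is real. So $f^0_\Psi=\bar f-\operatorname{Re}h$ is a real Schwartz function of mass one, and $\mathcal Tf^0_\Psi=0$ on this interval.

**Positivity.** The functions $f_\Psi^0-\varphi_0*\Psi$, $\Psi\in\mathcal P$, form a bounded subset of $\mathcal S$ and are bounded by $2\varepsilon\langle v\rangle^{-4}$. Therefore
$$
\Theta(v)=\sup\big\{|f^0_\Psi(x,v')-\varphi_0*\Psi(v')|\ :\ \Psi\in\mathcal P,\ x\in\mathbb T^3,\ |v'-v|\le1\big\}
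$$
is rapidly decreasing, and $\int\Theta<1$ by the choice of $\varepsilon$. Take $\Psi=\Theta+c_0e^{-|v|^2}$, with $c_0>0$ chosen so that $\int\Psi=1$. Then $\Psi\in\mathcal P$, and $\varphi_0*\Theta\ge|f^0_\Psi-\varphi_0*\Psi|$ pointwise. Hence
$$
f_\Psi^0\ge c_0\,\varphi_0*e^{-|v|^2}>0 .
$$

With this datum, the solutions in the potentials $U_1$ and $U_2$ are smooth and Schwartz, and they have the same positive density $\rho$. Let $-\Delta V=\rho-1$ and $V_j^{\rm ext}=U_j-V$. These potentials have all the properties stated in Theorem B. ∎
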